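\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\p}{\mathfrak p}
\newcommand{\Kp}{K_{\mathfrak p}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The strong Fermat equation\\ at irregular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the equation that remains when the
linear factor is removed from Fermat's equation. Let $p>3$ be a
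prime, and consider
\begin{equation}\label{sflt}
  \frac{u^p+v^p}{u+v}=p^e z^p,\qquad e\in\{0,1\},
\end{equation}
in integers $u,v,z$ with $u$ and $v$ coprime. A solution is trivial if
$uv(u^2-v^2)=0$. Gras \cite[Conjecture~1.5]{Gr} conjectured that all
solutions are trivial. This statement, called the strong form of
Fermat's Last Theorem in \cite{GQ}, implies Fermat's Last Theorem and
is not covered by the proof of Wiles \cite{Wi}, since nothing is
assumed about $u+v$. The case $p\mid uv$ is known as its second case.

Gras and Qu\^eme \cite{GQ} extended the theorems of Furtw\"angler to
\eqref{sflt}, and Qu\^eme \cite{Qu} found further necessary conditions
for a solution in the second case. Mih\u ailescu \cite{Mi} gave class
number criteria when $v=\pm1$. The conjecture also governs the
equations $x^p+y^p=dz^p$ in which $d$ has no prime factor congruent to
$1$ modulo $p$. For $p=5$ these are the subject of a conjecture of
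Lebesgue, proved by Halberstadt and Kraus \cite{HK}, and for $d=2$
they were solved by Darmon and Merel \cite{DM}. As far as we know,
neither the conjecture of Gras nor its second case has been
established for any irregular prime.

Let $K=\QQ(\mu_p)$. An irregular index is an even $r$ with
$2\le r\le p-3$ such that $p$ divides the Bernoulli number $B_r$. We
write $i=i(p)$ for the number of these, and $\lambda_p$ for the
Iwasawa invariant of the cyclotomic $\ZZ_p$-extension of $K$.
\emph{Throughout the paper, $p\ge 11$ and $p$ satisfies Vandiver's
conjecture.} At times we also assume that
\begin{equation}\label{lambda}
  \lambda_p=i(p).
\end{equation}
Vandiver's conjecture and \eqref{lambda} have been verified for all
$p<2^{31}$ \cite{HHO}.

We prove the second case of the conjecture under \eqref{lambda}
(Theorem~\ref{second}), and hence for every prime $11\le p<2^{31}$. We
prove the whole conjecture (Theorem~\ref{main}) if, in addition,
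either $i\le1$ or
\begin{equation}\label{large}
  p-r>(2i)^C\quad\text{for every irregular index } r,
\end{equation}
where $C$ is an effective absolute constant. This settles the
conjecture for $37$, $59$, $67$ and all the other primes of index one
below $2^{31}$, of which there are more than $31$ million. The usual
heuristics for Bernoulli numbers predict that the hypotheses hold for
a set of primes of density one. We do not prove the conjecture for all
$p$. In particular, $C$ is too large to be of use below $2^{31}$, and
for the primes in that range with $i\ge2$ we leave open the
possibility of a solution with $p^2\mid u^2-v^2$.

The proofs use the method of Chabauty and Coleman on cyclic covers of
the line over $K$. McCallum \cite{Mc} applied this method to quotients
of the Fermat curve and obtained the second case of Fermat's Last
Theorem for regular primes. We use it over a number field, as in
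\cite{Si}, and with no knowledge of the Mordell--Weil group, as in
\cite{St}. When $p$ is irregular, the class group obstructs the
construction of a suitable annihilating differential. We remove the
obstruction by means of the cup product on $p$-units studied by
McCallum and Sharifi \cite{MS}.

In Section~\ref{cup}, we recall this cup product and reduce to the
case that $-u/v$ is $p$-adically close to $0$, $1$ or $-1$. In
Section~\ref{covers}, we show that surjectivity of a matrix of cup
products yields a functional that kills the Mordell--Weil group and is
known modulo $p$ (Proposition~\ref{lift}). Section~\ref{zero} treats
the point $0$. In Section~\ref{one}, we give a finite criterion for
the points $\pm1$ (Theorem~\ref{criterion}). In Section~\ref{values},
we derive the nonvanishing needed to apply it from work of Fukaya and
Kato and of Wake and Wang-Erickson. The criterion is verified for
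$i\le1$ in Section~\ref{indexone} and under \eqref{large} in
Section~\ref{higher}. We collect the consequences in
Section~\ref{sums}.

\section{The cup product and unramified classes}\label{cup}

Fix a primitive $p$th root of unity $\zeta$. Set $\pi=1-\zeta$ and
$\p=(\pi)$, and let $\cO$ be the valuation ring of $\Kp$. Let
$\Delta=\Gal(K/\QQ)$, with elements $\sigma_a\colon\zeta\mapsto\zeta^a$
and Teichm\"uller character $\omega$. Let $G$ be the Galois group of
the maximal extension of $K$ unramified outside $\p$, and let $G_\p$
be a decomposition group. We set
\[
  \cD=H^1(G,\mu_p),\qquad \cH=H^2(G,\mu_p^{\otimes2}).
\]
Thus $\cD$ is the group of classes in $K^\times/K^{\times p}$ whose
valuations away from $\p$ are divisible by $p$. We write it
additively, and we use $\zeta$ to regard its elements as characters
$G\to\Fp$.

The following facts may be found in \cite[Section~2]{MS}, \cite{NSW}
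and \cite{Wa}. The group $G$ has $p$-cohomological dimension at most
$2$. By the reciprocity law, $H^2(G,\mu_{p^n})$ has trivial image in
$H^2(\Kp,\mu_{p^n})$. In particular, the Hilbert symbol $(\ ,\ )$ of
$\Kp$, which we take to have values in $\Fp$, vanishes on
$\cD\times\cD$. We have $\cH\simeq A/pA\otimes\mu_p$, where $A$ is the
$p$-part of the class group, and $a\cup(1-a)=0$ if $a$ and $1-a$ are
$p$-units.

Vandiver's conjecture gives $\cH=\bigoplus_r\cH_r$, where $r$ runs
over the irregular indices and $\cH_r$ is a line on which $\Delta$
acts by $\omega^{2-r}$. Hence
\begin{equation}\label{parity}
  \cD^+\cup\cD^-=0.
\end{equation}
Moreover, $\dim\cD^-=i+1$. The subgroup $\cD_0\simeq\Hom(A,\mu_p)$ of
classes that are trivial in $\Kp$ has dimension $i$ and lies in
$\cD^+$. Poitou--Tate duality gives a perfect pairing
$\langle\ ,\ \rangle\colon\cD_0\times\cH\to\Fp$.

\begin{lemma}\label{PT}
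  Let $\delta\in\cD_0$ and $a\in\cD$. Suppose that the cocycle
  $\delta\cup a$ is the coboundary of a cochain $h$ that vanishes on
  $G_\p$. Then $\langle\delta,a\cup c\rangle=0$ for all $c\in\cD$. In
  particular, $\cD_0\cup\cD=0$ if $i=1$.
\end{lemma}

\begin{proof}
  The character $\delta$ vanishes on $G_\p$. By the definition of the
  pairing \cite[Section~I.4]{Mil}, the value
  $\langle\delta,a\cup c\rangle$ is therefore, up to sign, the
  invariant at $\p$ of any cochain with coboundary
  $\delta\cup a\cup c$. We may use $h\cup c$. For the last statement,
  take $a=\delta$ and $h=-\delta^2/2$.
\end{proof}

The level of $\alpha\in1+\p\cO$ is the valuation of $\alpha-1$.
Elements of level greater than $p$ are $p$th powers. An element of
level $p$ has nontrivial Hilbert symbol with $p$. An element of level
$p-2$ has nontrivial symbol with every element of level $2$, such as
$(\zeta+\zeta^{-1})^{p-1}$. Thus
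\begin{equation}\label{level}
  (\cD^+,\alpha)\ne0\quad\text{if $\alpha$ has level $p$ or $p-2$.}
\end{equation}

Let us call $x\in\QQ-\{0,\pm1\}$ a \emph{solution} if
$(x-\zeta^a)/(x-\zeta^b)$ has class in $\cD$ for all
$a,b\in\Fp^\times$. The numbers $u+v\zeta^b$ are pairwise coprime away
from $\p$, so a nontrivial solution of \eqref{sflt} gives a solution
$x=-u/v$. If $x$ is a solution, then so is $1/x$. We may thus assume
that $x\in\ZZ_p$.

\begin{lemma}\label{psquared}
  Let $x$ be a solution with $x\equiv x_0\pmod p$, where
  $x_0\in\{0,\pm1\}$, and set
  $\beta_b(t)=(t-\zeta^b)/(x_0-\zeta^b)$. Then
  $x\equiv x_0\pmod{p^2}$, and each $\beta_a(x)/\beta_b(x)$ has class
  in $\cD_0$.
\end{lemma}

\begin{proof}
  If $x\not\equiv x_0\pmod{p^2}$, then $\beta_1(x)/\beta_{-1}(x)$ has
  level $p-2$ for $x_0=1$ and level $p$ otherwise. Its class lies in
  $\cD$, so this contradicts \eqref{level}. It follows that each
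  $\beta_b(x)$ has level at least $2p-3$.
\end{proof}

The other residue classes are handled by an argument of Eichler
\cite{Ei}, which we include for completeness.

\begin{proposition}\label{eichler}
  If $(i+1)(i+2)<p-2$, then every solution $x\in\ZZ_p$ is congruent to
  $0$, $1$ or $-1$ modulo $p$.
\end{proposition}

\begin{proof}
  Suppose not. Since $\dim\cD^-=i+1$, there is a relation
  \[
    \prod_{b=1}^{i+1}
    \Bigl(\frac{x-\zeta^b}{x-\zeta^{-b}}\Bigr)^{n_b}
    =\zeta^m\alpha^p
  \]
  with $\alpha\in\cO^\times$ and some $n_b$ prime to $p$. We read it
  in $\cO/p\cO=\Fp[Z]/(Z-1)^{p-1}$, where $\alpha^p$ is constant.
  Logarithmic differentiation gives
  \[
    \sum_b bn_b\Bigl(\frac{Z^b}{Z^b-x}+\frac1{1-xZ^b}\Bigr)
    \equiv m\pmod{(Z-1)^{p-2}}.
  \]
  The left side is a rational function of degree at most
  $(i+1)(i+2)$, so it is constant. But if $b$ is least with
  $p\nmid n_b$, its coefficient of $Z^b$ at $Z=0$ is
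  $bn_b(x-x^{-1})\ne0$.
\end{proof}

\section{Cyclic covers of the line}\label{covers}

Let $N\ge3$, and let $e_1,\dots,e_N$ be elements of $\ZZ[\zeta]$ whose
differences are $p$-units. Let $a_1,\dots,a_N\in\Fp^\times$ have sum
zero. When they occur as exponents, we represent them by integers
between $1$ and $p-1$. For $\kappa\in K^\times$ with class in $\cD$,
consider the smooth projective curve with equation
\begin{equation}\label{curve}
  \kappa y^p=\prod_{j=1}^N(X-e_j)^{a_j}.
\end{equation}
It has genus $(N-2)(p-1)/2$ and good reduction outside $\p$. The
automorphism $y\mapsto\zeta y$ makes $\ZZ[\zeta]$ act on its Jacobian
$J$, and we write $\lambda$ for the endomorphism $1-\zeta$. The Tate
module $T$ of $J$ is free of rank $N-2$ over $\ZZ_p[\zeta]$.

Let $R_j$ be the point above $e_j$. For $n\in\ZZ^N$ with sum zero, set
\[
  R(n)=\sum_j n_jR_j\in J[\lambda],\qquad g_n=\prod_j(X-e_j)^{n_j}.
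\]
Let $M$ be the space of vectors in $\Fp^N$ with sum zero, modulo the
line through $(a_j)$. By Kummer theory for the function field,
$n\mapsto R(n)$ induces an injection $M\to J[\lambda]$, and this is an
isomorphism by a count of dimensions. For any field $E\supseteq K$,
evaluation on divisors gives a homomorphism
$g_n\colon J(E)\to E^\times/E^{\times p}$. Up to a fixed sign,
$g_n(Q)$ is the Weil pairing of $R(n)$ with the Kummer class of $Q$ in
$H^1(E,J[p])$ \cite{Sc}. We define
\[
  \partial\colon\cD\otimes M\to\Hom(M,\cH),\qquad
  \partial(c\otimes n)(n')=g_{n'}(R(n))\cup c.
\]

\begin{proposition}\label{lift}
  Suppose that $\partial$ is surjective and that
  $\sum c_\nu\otimes n_\nu$ lies in its kernel. Then there is a
  continuous homomorphism $\Phi\colon J(\Kp)\to\ZZ_p$ that vanishes on
  $J(K)$ and satisfies
  \[
    \Phi(Q)\equiv\sum_\nu(c_\nu,g_{n_\nu}(Q))\pmod p.
  \]
\end{proposition}

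\begin{proof}
  We identify $T/\lambda T$ with $J[\lambda]\subset T/pT$ through
  $\lambda^{p-2}$, so that $H^1(G,T/\lambda T)=\cD\otimes M$. The
  extension $T/\lambda^2T$ becomes
  \[
    0\to J[\lambda]\to J[\lambda^2]\xrightarrow{\lambda}
    J[\lambda]\to0.
  \]
  Its class sends $R\in J[\lambda]$ to the image of the Kummer class
  of $R$ under $p/\lambda\colon J[p]\to J[\lambda]$. The kernel of
  $p/\lambda$ is the annihilator of $J[\lambda]$ under the Weil
  pairing. Hence the connecting map from $H^1$ to $H^2$ agrees with
  $\partial$, up to an isomorphism of the targets.

  Let $W=H^2(G,T)$, a finitely generated $\ZZ_p[\zeta]$-module. As $G$
  has cohomological dimension at most $2$, this connecting map is the
  composite
  \[
    H^1(G,T/\lambda T)\to W[\lambda]\to W/\lambda W,
  \]
  in which the first arrow is the obstruction to lifting to
  $H^1(G,T)$. Surjectivity and Nakayama's lemma give $W=W[\lambda]$.
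  The second arrow is then an isomorphism, and so
  $\sum c_\nu\otimes n_\nu$ lifts to some $\tilde c\in H^1(G,T)$.

  Let $\Phi(Q)$ be the local invariant of the cup product of
  $\lambda^{p-2}\tilde c$ with the Kummer class of $Q$ in
  $H^1(\Kp,T)$. If $Q\in J(K)$, this product comes from
  $H^2(G,\ZZ_p(1))$, so its invariant is zero. The congruence follows
  from the description of $g_n$ above, after a change of sign if
  necessary.
\end{proof}

Any such $\Phi$ factors through the logarithm of $J$. It therefore has
the form
\begin{equation}\label{trace}
  \Phi(Q)=\Tr_{\Kp/\QQ_p}\int_0^Q\Omega
\end{equation}
for an invariant differential $\Omega$ defined over $\Kp$. We next
make $\partial$ explicit. Let $\cH^*$ denote the dual of $\cH$.

\begin{lemma}\label{matrix}
  Let $\cD'$ be a subspace of $\cD$. Then $\partial$ fails to be
  surjective on $\cD'\otimes M$ if and only if there are
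  $\epsilon_1,\dots,\epsilon_N\in\cH^*$, not all equal and with
  $\sum a_j\epsilon_j=0$, such that for each $c\in\cD'$ the quantity
  \begin{equation}\label{row}
    \epsilon_l(\kappa\cup c)+
    \sum_{j\ne l}a_j(\epsilon_j-\epsilon_l)
    \bigl((e_l-e_j)\cup c\bigr)
  \end{equation}
  is independent of $l$. If $N=3$, surjectivity is equivalent to
  $\chi\cup\cD'=\cH$, where
  \[
    \chi=\kappa\,(e_2-e_3)^{a_1}(e_1-e_3)^{a_2}(e_1-e_2)^{a_3}.
  \]
\end{lemma}

\begin{proof}
  Since $g_n$ has order divisible by $p$ at $R_l$, its value there
  modulo $p$th powers is its leading coefficient in a local parameter.
  Let $m_{jl}\in K^\times/K^{\times p}$ be the leading coefficient of
  $X-e_j$ at $R_l$. For $j\ne l$ this is the class of $e_l-e_j$, and
  \eqref{curve} gives $\sum_ja_jm_{jl}=\kappa$ in additive notation.
  An element of the dual $M\otimes\cH^*$ of $\Hom(M,\cH)$ may be
  written as $(a_j\epsilon_j)_j$, and it is zero exactly when the
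  $\epsilon_j$ are equal. It kills $\partial(c\otimes M)$ if and only
  if $\sum_ja_j\epsilon_j(m_{jl}\cup c)$ is independent of $l$. This
  sum is \eqref{row}.

  If $N=3$, we may take $(\epsilon_j)=(0,a_3\epsilon,-a_2\epsilon)$.
  The values of \eqref{row} at $l=2$ and $l=1$ then differ by
  $a_3\epsilon(\chi\cup c)$, and $R_2-R_1$ generates $J[\lambda]$.
\end{proof}

\section{The second case}\label{zero}

In this section, we assume \eqref{lambda}. Let $\mathfrak a$ generate
$A(\omega^{p-r})$, and let $f_r$ be the characteristic power series of
the corresponding Iwasawa module. By \cite[Proposition~4.2]{MS}, if
$c\in\cD$ has image $\mathfrak a^{f_r(0)/p}$ in $A[p]$, then
$\zeta\cup c=\mathfrak a^{-f_r'(0)}\otimes\zeta$. Condition
\eqref{lambda} says that every $f_r'(0)$ is a unit. With
\eqref{parity}, this gives
\begin{equation}\label{zetacup}
  \zeta\cup\cD^-=\cH.
\end{equation}

\begin{proposition}\label{rigid}
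  If $x\equiv0\pmod p$ is a solution, then the class of $1-\zeta^bx$
  in $K^\times/K^{\times p}$ is independent of $b\in\Fp^\times$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{psquared}, the class of $(1-\zeta x)/(1-\zeta^{-1}x)$
  lies in $\cD_0\cap\cD^-=0$. Let $b\ne\pm1$, and let
  $\delta\in\cD_0$ be the class of $(1-\zeta^bx)/(1-\zeta^{-1}x)$. Set
  \[
    U=\frac{(1-\zeta x)(\zeta^b-\zeta^{-1})}
           {(1-\zeta^{-1}x)(\zeta^b-\zeta)},\qquad
    V=\frac{(1-\zeta^bx)(\zeta^{-1}-\zeta)}
           {(1-\zeta^{-1}x)(\zeta^b-\zeta)}.
  \]
  Then $U+V=1$. Let $m$ and $n$ be the characters attached to $U$ and
  $V$.

  We use the classical Heisenberg extension attached to such a pair.
  Choose $\xi$, $\upsilon$ and $\theta$ with
  \[
    \xi^p=U,\qquad\upsilon^p=V,\qquad
    \theta^p=\prod_{j=0}^{p-1}(1-\zeta^j\xi)^j.
  \]
  Away from $p$, the last product has valuations divisible by $p$.
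  Indeed, where $\xi$ is integral at most one of the $1-\zeta^j\xi$ is
  a nonunit, and that one has the valuation of $V$. Elsewhere they all
  have the same valuation. Thus $G$ acts on $\theta$. The elements
  $E_k=\upsilon^{-k}\prod_{0\le j<k}(1-\zeta^j\xi)$ depend only on $k$
  modulo $p$, and
  $\sigma\theta=\zeta^{h(\sigma)}E_{m(\sigma)}\theta$ for a cochain
  $h\colon G\to\Fp$. From
  $E_{m(\sigma)}\cdot\sigma E_k=\zeta^{-kn(\sigma)}E_{m(\sigma)+k}$ we
  obtain $dh=n\cup m$.

  Make the same construction with $0$ in place of $x$, and mark the
  results with a subscript $0$. Then $m=m_0$ and $n=n_0+\delta$, so
  $d(h-h_0)=\delta\cup m$. As $p^2\mid x$, we may choose $\xi/\xi_0$
  and $\upsilon/\upsilon_0$ in $1+\pi^p\cO$. The $1-\zeta^j\xi_0$ are
  units that are congruent to each other modulo $\pi$, and the
  exponents $j$ have sum divisible by $p$. Hence
  $(\theta/\theta_0)^p\equiv1\pmod{\pi^{p+1}}$, and we may choose
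  $\theta/\theta_0\equiv1\pmod{\pi^2}$. For $\sigma\in G_\p$, this
  gives $\zeta^{h(\sigma)-h_0(\sigma)}\equiv1\pmod{\pi^2}$, so $h-h_0$
  vanishes on $G_\p$.

  Lemma~\ref{PT} now gives $\langle\delta,U_0\cup\cD^-\rangle=0$. The
  minus part of $U_0$ is $\zeta^{-1}$, so $\delta=0$ by \eqref{parity}
  and \eqref{zetacup}.
\end{proof}

\begin{theorem}\label{second}
  If \eqref{lambda} holds, then \eqref{sflt} has no nontrivial
  solution with $p\mid uv$.
\end{theorem}

\begin{proof}
  Let $x\equiv0\pmod p$ be a solution, and consider the curve
  \[
    y^p=f(X)=(1-X)(1-\zeta X)(1-\zeta^2X)^{p-2}
  \]
  of genus $g=(p-1)/2$. It has the form \eqref{curve} with $N=3$ and
  $\kappa=-\zeta^3$, and the minus part of $\chi$ is $\zeta^{3/2}$.
  Thus $\chi\cup\cD^-=\cH$. Choose $c\in\cD$ with plus part the class
  of $p$ and with $\chi\cup c=0$. Let $n$ generate $M$, and let $\Phi$
  be attached to $c\otimes n$ by Proposition~\ref{lift}.

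  We first show that $\Phi\ne0$. Consider a point over a finite
  extension of $\Kp$ with $X\ne e_j,\infty$. The $e_j$ are
  equidistant, so at least two of the $X-e_j$ have the same valuation.
  The equation of the curve then shows that all three valuations are
  congruent modulo $p$. Hence $g_n(J(\Kp))$ consists of classes of
  units. By Tate's local duality \cite[Section~I.3]{Mil}, this group
  is its own annihilator under the Hilbert symbol. It therefore
  contains the classes of level $p$, and these pair nontrivially with
  $c$.

  We now show that $\Phi=0$. The holomorphic differentials have a
  basis $\Omega_k=y^kr_k(X)\,dX$, where $k$ runs over $g$ distinct
  nonzero residues modulo $p$ and $r_k$ is a product of integral
  powers of $1-X$, $1-\zeta X$ and $1-\zeta^2X$. Since
  $f(pZ)\in1+p\pi Z\cO[Z]$, the series $y=f(pZ)^{1/p}$ lies in
  $1+Z\cO[[Z]]$. Thus $\Omega_k\in p(1+Z\cO[[Z]])\,dZ$ on this branch.
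  Let $P_0$ be its point with $X=0$, and for $1\le s\le g$ let $P_s$
  be its point with $X=\zeta^sx$. By Proposition~\ref{rigid}, these
  points are all rational over $K$. As $p^2\mid x$, termwise
  integration gives
  \[
    I_{k,s}=\int_{P_0}^{P_s}\Omega_k\in\zeta^sx(1+p\cO).
  \]

  Write $\Omega=\sum\gamma_k\Omega_k$ in \eqref{trace}. The map $\Phi$
  kills the images of $P_s-P_0$ under all powers of the automorphism
  $\zeta$. Hence, for every $j$,
  \[
    0=\Tr\sum_k\zeta^{jk}\gamma_kI_{k,s}
     =\Tr\Bigl(\zeta^j\sum_k\sigma_k^{-1}(\gamma_kI_{k,s})\Bigr).
  \]
  So the vector $(\sigma_k^{-1}\gamma_k)_k$ is killed by a square
  matrix congruent to $(\zeta^{s/k})_{s,k}$ modulo $p$. By Lagrange
  interpolation, the inverse of $(\zeta^{s/k})$ has entries in
  $\pi^{1-g}\cO$. Since $g-1<p-1$, our matrix is invertible. Thus
  $\Omega=0$, a contradiction.
\end{proof}

\section{A criterion at the points $\pm1$}\label{one}

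From now on $x_0=\pm1$. The twists that arise here are real, so
\eqref{zetacup} no longer helps. We use instead the sum $\cC$ of the
eigenspaces of $\cD^+$ other than those of $\omega^0$ and $\omega^2$.
The characters of $\Delta$ on the image of $1+\pi^{p-2}\cO$ in
$\Kp^\times/\Kp^{\times p}$ are $\omega^{-1}$, $\omega^0$ and
$\omega$. The Hilbert symbol pairs $\omega^k$ with $\omega^{1-k}$, so
\begin{equation}\label{orth}
  (\cC,1+\pi^{p-2}\cO)=0.
\end{equation}

A \emph{datum} consists of exponents $a_j$ as in Section~\ref{covers}
and one of the following.
\begin{enumerate}
\item[(I)] Distinct $b_1,\dots,b_N\in\Fp^\times$. We set $X(t)=t$,
  $e_j=\zeta^{b_j}$ and $I_j=(b_j)$.
\item[(II)] Elements $s,b_1,\dots,b_N\in\Fp$ with distinct squares. We
  set $X(t)=\zeta^{-s}t+\zeta^st^{-1}$,
  $e_j=\zeta^{b_j}+\zeta^{-b_j}$ and $I_j=(s+b_j,s-b_j)$.
\end{enumerate}
In both cases, $X(t)-e_j$ is equal to
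$q_j(t)=\prod_{b\in I_j}(t-\zeta^b)$ times a monomial independent of
$j$. Set
\[
  \kappa_0=\prod_jq_j(x_0)^{a_j},\qquad
  S_j=\sum_{b\in I_j}b,\qquad S_j'=\sum_{b\in I_j}b^{-1}.
\]
For $x_0=-1$, we call the datum \emph{admissible} if $\sum a_jS_j=0$
and the $S_j$ are not all equal. For $x_0=1$, we require that
$\sum a_jS_j=\sum a_jS_j'=0$ and that the $S_j'$ are not all equal.

\begin{theorem}\label{criterion}
  Suppose there is an admissible datum such that $\partial$ is
  surjective on $\cC\otimes M$ whenever $\kappa/\kappa_0$ has class in
  $\cD_0$. Then there is no solution $x\equiv x_0\pmod p$.
\end{theorem}

\begin{proof}
  Let $x$ be such a solution. Set
  $f(t)=\kappa_0^{-1}\prod q_j(t)^{a_j}$. By Lemma~\ref{psquared}, the
  class of $f(x)$ lies in $\cD_0$, and we take $\kappa=\kappa_0f(x)$
  in \eqref{curve}. Since
  $\beta_b(1/x)=(x_0/x)\overline{\beta_b(x)}$ and $\cD_0\subset\cD^+$,
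  we have $f(1/x)/f(x)\in K^{\times p}$. Therefore all points of
  \eqref{curve} above $X(x)$ and $X(1/x)$ are rational over $K$. Over
  $\Kp$, where $f(x)$ is a $p$th power, $t\mapsto X(t)$ lifts to a map
  from the curve $y^p=f(t)$ to \eqref{curve}.

  Let $\ell$ be the truncated logarithm of $\zeta$, a uniformizer.
  Modulo $\pi^3$, we have
  \[
    \frac1{1-\zeta^b}\equiv-\frac1{b\ell}+\frac12-\frac{b\ell}{12},
    \qquad
    \frac1{-1-\zeta^b}\equiv-\frac12+\frac{b\ell}4.
  \]
  Set $L_j=q_j'(x_0)/q_j(x_0)$. Admissibility shows that
  $\sum a_jL_j\in\pi^3\cO$ and that some difference $L_j-L_{j'}$ has
  valuation $\pm1$. As $2(p-4)\ge p$, the first of these facts gives
  \[
    f(x_0+p\pi^{-2}W)\in1+\pi^pW\cO[W].
  \]
  Put $t=x_0+p\pi^{-2}W$ and $y=1+\pi Z$. The equation
  $\pi^{-p}(y^p-f(t))=0$ has coefficients in $\cO$, and its derivative
  in $Z$ is a unit times $y^{p-1}$. After $ty$ is inverted, it defines
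  a smooth $\cO$-scheme $\mathcal U$ on which $W$ is an \'etale
  coordinate. For $\tau\in\ZZ_p$, let $P_\tau$ be the point with
  $W=\pi^2\tau$ and $Z\in\pi\cO$. It has $t=x_0+p\tau$, and we use the
  same name for its image on \eqref{curve}. Then
  \[
    g_n(P_\tau-P_0)\equiv1+p\tau\sum_jn_jL_j\pmod{\pi^{p+1}},
  \]
  an element of level at least $p-2$.

  By \eqref{level}, there are $n\in M$ and $c\in\cD^+$ with
  $(c,g_n(P_1-P_0))\ne0$. By hypothesis, we may change $c\otimes n$ by
  an element of $\cC\otimes M$ to bring it into the kernel of
  $\partial$. Proposition~\ref{lift} and \eqref{orth} then give a
  $\Phi$ for which $h(\tau)=\Phi(P_\tau-P_0)$ satisfies
  \begin{equation}\label{linear}
    h(\tau)\equiv\gamma\tau\pmod p,\qquad\gamma\in\ZZ_p^\times.
  \end{equation}

  We claim that $h$ is injective. Let $\mathcal J$ be the N\'eron
  model of $J$ over $\cO$. The image of the logarithm contains
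  $\pi^2\Lie\mathcal J$, and the different of $\Kp$ is $\pi^{p-2}\cO$.
  As $\Phi$ has values in $\ZZ_p$, the differential $\pi^p\Omega$ of
  \eqref{trace} is integral on $\mathcal J$. The map $P\mapsto P-P_0$
  extends to $\mathcal U\to\mathcal J$, so $\Omega$ pulls back to an
  element of $\pi^{-p}\cO[[W]]\,dW$. Thus
  $h(\tau)=\sum_{m\ge1}h_m\tau^m$, with
  \[
    h_m\in\Tr\bigl(m^{-1}\pi^{2m-p}\cO\bigr).
  \]
  For $m\ge p$, we have $m^{-1}\pi^{2m-p}\in\pi\cO$, and so
  $h_m\in p\ZZ_p$. A polynomial of degree less than $p$ that maps
  $\ZZ_p$ into $p\ZZ_p$ has coefficients in $p\ZZ_p$. Hence
  \eqref{linear} holds coefficient by coefficient, and the claim
  follows.

  Write $x=x_0+p\tau$ and $1/x=x_0+p\tau'$. Then $P_\tau-P_{\tau'}$
  lies in $J(K)$, so $h(\tau)=h(\tau')$. Thus $x=1/x$, which is
  excluded.
\end{proof}

\section{Values of the pairing on cyclotomic units}\label{values}

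For $u\in\Fp^\times$, let $[u]$ and $[u]'$ be the plus parts of the
classes of $1-\zeta^u$ and $x_0-\zeta^u$. Thus $[u]'=[u]$ if $x_0=1$,
and $[u]'=[2u]-[u]$ if $x_0=-1$. Fix an irregular index $r$, and set
$w=p+1-r$. Then $p\ge37$ and $4\le w\le p-11$. Let $F(u,v)$ be the
component of $[u]\cup[v]$ in $\cH_r\simeq\Fp$. This function is even
in each variable, antisymmetric, and homogeneous of degree $w$. Hence
\[
  F(u,v)=\sum_jf_ju^jv^{w-j},\qquad f_{w-j}=-f_j,
\]
where $j$ runs over the even residues modulo $p-1$. We represent these
by $0,2,\dots,p-3$. Let $g_j$ and $h_j$ be the corresponding
coefficients of $[u]'\cup[v]$ and $[u]'\cup[v]'$. They equal $f_j$ if
$x_0=1$. If $x_0=-1$, then
\[
  g_j=(2^j-1)f_j,\qquad h_j=(2^{w-j}-1)g_j.
\]
The relation $a\cup(1-a)=0$ for $a=(x_0-\zeta^z)/(x_0-\zeta)$ reads
\begin{equation}\label{steinberg}
  \sum_jh_jz^j=\sum_jg_j(z^j-1)(z-1)^{w-j},\qquad z\in\Fp-\{0,1\}.
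\end{equation}
For $x_0=1$, this is the Manin relation
$F(u,v)=F(u,u+v)+F(u+v,v)$.

Recall that the Manin symbol $[c:d]$ is the class on $X_1(p)$ of the
path $\{b/d,a/c\}$, where $ad-bc=1$ \cite{Ma}. The symbols with
$p\nmid cd$ generate the homology relative to a set of cusps indexed
by $\Fp^\times/\pm1$, and $[c:d]$ joins the cusps indexed by $d$ and
$c$. The rule $[u:v]\mapsto[u]\cup[v]$, due to Busuioc and Sharifi
(see \cite{Sh}), defines a homomorphism from this group to $\cH$. We
need the following known result.

\begin{theorem}[Fukaya--Kato, Wake--Wang-Erickson]\label{FK}
  Under Vandiver's conjecture, this homomorphism maps
  $H_1(X_1(p),\ZZ)$ onto $\cH$.
\end{theorem}

Indeed, up to an Atkin--Lehner involution, it is the reduction of the
first layer of the map $\varpi$ of \cite{Sh}. By \cite{WWE}, which
builds on \cite{FK}, Vandiver's conjecture implies Sharifi's
conjecture, and in particular the surjectivity of $\varpi$.
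Surjectivity passes to the first layer because corestriction is
surjective on $H^2$.

\begin{lemma}\label{nonboundary}
  For either value of $x_0$, we have $g_j\ne0$ for some $j\ne0,w$.
\end{lemma}

\begin{proof}
  Suppose not. If $x_0=1$, then $F(u,v)=f_0(v^w-u^w)$. This vanishes
  on closed cycles, contrary to Theorem~\ref{FK}.

  Let $x_0=-1$. Then $g_0=0$ and all $h_j=0$, so \eqref{steinberg}
  gives $g_w=0$. Hence $F(2u,v)=F(u,v)=F(u,2v)$. We follow the usual
  proof of Ihara's lemma. Set $F(u,0)=F(0,u)=0$. By the Manin
  relations, there is a $\Gamma_1(p)$-invariant modular symbol $\mu$
  with $\mu\{b/d,a/c\}=F(c,d)$ whenever $ad-bc=1$. If $c$ is even,
  then $\mu\{2b/d,2a/c\}=F(c/2,d)=F(c,d)$, and similarly if $d$ is
  even. If both are odd, we break the path at $(a+b)/(c+d)$. It
  follows that $\mu$ is invariant under the group $\Gamma$ generated
  by $\Gamma_1(p)$ and $z\mapsto2z$.

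  The map $\gamma\mapsto\mu\{\alpha,\gamma\alpha\}$ is a homomorphism
  on $\Gamma$, independent of the cusp $\alpha$, so it kills unipotent
  elements. Now $\Gamma$ contains the upper unipotent matrices over
  $\ZZ[1/2]$ and the lower ones over $p\ZZ[1/2]$. By a theorem of
  Vaserstein \cite{Va,Li}, these generate the group of matrices in
  $SL_2(\ZZ[1/2])$ that are upper unipotent modulo $p$. So $\mu$
  vanishes on closed cycles, again contrary to Theorem~\ref{FK}.
\end{proof}

The next lemma will suffice for primes of index one.

\begin{lemma}\label{goodj}
  We have $f_j\ne0$ for some $j$ with $8\le j\le p-5$ and
  $j\ne w-2,w$.
\end{lemma}

\begin{proof}
  Suppose not. If $f_j\ne0$ and $j\notin\{0,2,w-2,w\}$, then $j$ and
  $w-j$ are distinct members of $\{-2,4,6\}$ modulo $p-1$. This forces
  $w=4$ or $w=10$.

  If $w=4$, then $F=f_0(v^4-u^4)+f_6(u^6v^{-2}-u^{-2}v^6)$. The
  relation $F(1,2)+F(2,3)+F(3,1)=0$ gives $490f_6=0$.

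  If $w>4$, then only indices $j\le w$ occur, so \eqref{steinberg} is
  an identity of polynomials. For $x_0=1$, its coefficient of $z$
  gives $\sum_{j>0}(w-j)f_j=0$. When $w\ne10$, this says that
  $(w-4)f_2=0$. When $w=10$, it says that $f_4=-3f_2$. In that case,
  for $x_0=-1$, we have $(g_2,g_4,g_6,g_8)=(3,-45,189,-255)f_2$, and
  the coefficient of $z^2$ gives $765f_2=-285f_2$.

  Since $p\ge37$, we find in every case that $f_j=0$ for $j\ne0,w$.
  This contradicts Lemma~\ref{nonboundary}.
\end{proof}

For larger index, we need many of the $g_j$ to be nonzero. We use the
Wronskian argument of Brownawell and Masser \cite{BM}. Linearly
independent polynomials over $\Fp$ of degree less than $p$ have
nonzero Wronskian, as one sees from a basis with distinct degrees.

\begin{lemma}\label{cluster}
  A linear relation over $\Fp$ among $n$ distinct polynomials
  $z^\alpha(z-1)^\beta$ of degree less than $p$ can be partitioned
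  into subrelations, in each of which the exponents $\alpha$ differ by
  at most $n^3$, as do the exponents $\beta$.
\end{lemma}

\begin{proof}
  In a minimal relation with $m$ terms, the Wronskians of any $m-1$ of
  the terms are nonzero and proportional. Each is the product of those
  terms with $Q/(z^2-z)^t$, where $t=\binom{m-1}2$ and $Q$ is a
  polynomial of degree at most $t$. Hence the ratio of any two terms
  has degree at most $t\le n^2$. Join two of the $n$ polynomials if
  they occur in a common minimal relation. Every relation is a sum of
  minimal ones, so the connected components give the partition.
\end{proof}

\begin{proposition}\label{rank}
  Let $\rho$ be the number of $j$ with $g_j\ne0$. Then
  $w\le C_0\rho^9$ for an effective absolute constant $C_0$.
\end{proposition}

\begin{proof}
  We begin with a claim. Let $m<p$ be even, and suppose that
  \begin{equation}\label{corner}
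    \sum_{0<j<m,\ j\text{ even}}\gamma_j(z^j-1)(z-1)^{m-j}
  \end{equation}
  is an even polynomial with at most $\rho+2$ terms, where at least
  one and at most $\rho$ of the $\gamma_j$ are nonzero. We claim that
  $m\le2(3\rho+2)^3$.

  The hypothesis is a relation among at most $3\rho+2$ polynomials of
  three kinds: $z^k$, $z^j(z-1)^{m-j}$ and $(z-1)^{m-j}$. Take a
  subrelation as in Lemma~\ref{cluster} that involves the third kind.
  If $m>2(3\rho+2)^3$, it omits one of the other kinds. If it omits
  the second, we obtain a nonconstant even polynomial $\phi(z)$ of
  degree less than $p$ such that $\phi(z-1)$ is even. If it omits the
  first, we obtain the same after dividing by $(z-1)^m$ and taking
  $1/(z-1)$ as the variable. Such a $\phi$ has period $2$, which is
  impossible. This proves the claim.

  If $g_j=0$ for all $j>w$, then \eqref{steinberg} is an identity of
  polynomials. By Lemma~\ref{nonboundary}, the claim applies with
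  $m=w$, and we are done.

  Suppose instead that some $g_{w+\alpha}$ is nonzero, where
  $0<\alpha<n=p-1-w$. We read \eqref{steinberg} in
  $\Fp[z]/(z^{p-1}-1)$, replacing $(z-1)^{-\alpha}$ by
  \[
    (z-1)^{p-1-\alpha}=\sum_{k=0}^{p-2}\binom{k+\alpha}\alpha z^k.
  \]
  For $0<k<n$, the coefficient of $z^{w+k}$ gives
  \[
    h_{w+k}=\sum_\alpha g_{w+\alpha}
    \left(\binom k\alpha-\binom{n-k}\alpha\right),
  \]
  the left side being zero for odd $k$. Multiply the right side by
  $\binom nk(-z)^k$ and sum over $0\le k\le n$. The result is
  \eqref{corner} with $m=n$ and
  $\gamma_\alpha=\binom n\alpha g_{w+\alpha}$. By the claim,
  $n\le2(3\rho+2)^3$.

  The remaining coefficients give
  \begin{equation}\label{lowpart}
    \sum_{j\le w}\bigl(h_jz^j-g_j(z^j-1)(z-1)^{w-j}\bigr)
    =\sum_{k=0}^w\psi(k)z^k,
  \end{equation}
  where
  \[
    \psi(k)=\sum_\alpha g_{w+\alpha}
    \left(\binom{k+n}\alpha-\binom{k+\alpha}\alpha\right).
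  \]
  Let $\beta$ be the largest $\alpha$ with $g_{w+\alpha}\ne0$. Then
  $\psi$ is a polynomial of degree exactly $\beta-1$. The right side
  of \eqref{lowpart} is therefore $(Q_0+z^{w+1}Q_1)/(z-1)^\beta$,
  where $Q_0\ne0$ and $Q_0,Q_1$ have degree less than $\beta$.
  Clearing the denominator, we obtain a relation of degree less than
  $p$ with at most $3\rho+2\beta$ terms. Add up those of its
  subrelations, as in Lemma~\ref{cluster}, that involve a term of
  $Q_0$. If $w>(3\rho+2\beta)^3+\beta$, they involve no term of
  $z^{w+1}Q_1$. Then $(z-1)^\beta$ divides $Q_0$, which is absurd.
  Since $\beta<n$, the result follows.
\end{proof}

\section{Primes of index at most one}\label{indexone}

For these primes, covers with three branch points are enough.

\begin{theorem}\label{thmone}
  If $i\le1$, there is no solution $x\equiv\pm1\pmod p$.
\end{theorem}

\begin{proof}
  For $x_0=-1$, we use the data of type (I) with
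  \[
    (b_1,b_2,b_3)=(s,s+1,s+m),\qquad(a_1,a_2,a_3)=(m-1,-m,1),
  \]
  where $m\ne0,1$ and $s\ne0,-1,-m$. For $x_0=1$, we use those of type
  (II) with
  \[
    (b_1,b_2,b_3)=(0,1,2),\qquad(a_1,a_2,a_3)=(-3s^2,4s^2-4,4-s^2),
  \]
  where $s\ne0,\pm1,\pm2$. All are admissible; in type (II), note that
  $S_l=2s$ and $S_l'=2s/(s^2-b_l^2)$. If $i=0$, then $\cH=0$, and
  Theorem~\ref{criterion} applies at once.

  Let $i=1$, and take $j$ as in Lemma~\ref{goodj}. The element
  $c=-f_j^{-1}\sum_vv^{j-w}[v]$ lies in $\cC$ and satisfies
  $[u]\cup c=u^j$. By Lemma~\ref{PT}, $\cD_0\cup c=0$. In view of
  Lemma~\ref{matrix}, it suffices to find a datum with
  $\chi\cup c\ne0$ for $\kappa=\kappa_0$.

  For $x_0=-1$, the value of $\chi\cup c$ is
  \[
    (2^j-1)\bigl((m-1)s^j-m(s+1)^j+(s+m)^j\bigr)
    +(m-1)^{j+1}-m^{j+1}+1.
  \]
  If $2^j\ne1$, take $m=2$. We obtain a polynomial in $s$ of degree
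  exactly $j-2$, and there are $p-3$ permitted values of $s$. If
  $2^j=1$, we have a polynomial in $m$ of degree exactly $j$, and
  there are $p-2$ permitted values of $m$. In either case, some value
  is nonzero.

  For $x_0=1$, the value of $\chi\cup c$ is
  \[
    -6s^{j+2}+(4s^2-4)\bigl((s+1)^j+(s-1)^j\bigr)
    +(4-s^2)\bigl((s+2)^j+(s-2)^j\bigr)
  \]
  plus a polynomial in $s$ of degree at most $2$. Its leading term is
  \[
    -(j+1)j(j-1)(j-6)s^{j-2},
  \]
  which is nonzero as $8\le j\le p-5$. There are $p-5>j-2$ permitted
  values of $s$, so again some value is nonzero.
\end{proof}

\section{Primes of higher index}\label{higher}

When $i>1$, a single curve must account for all the $\cH_r$ at once.
We use many branch points, and we translate them so as to separate the
first term of \eqref{row} from the others. The separation rests on the
following lemma.

\begin{lemma}\label{separate}
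  Let $b_1,\dots,b_N\in\Fp$ be distinct. Let $\cP_0,\dots,\cP_N$ be
  spaces of polynomials in $\Fp[Z]$ of degree less than $p$, with
  dimensions adding up to at most $D$. Then the sum
  \[
    \cP_0+\sum_{l=1}^N(Z+b_l)^k\cP_l
  \]
  is direct for all but at most $D^2$ integers $k$ with $0\le k<p$.
\end{lemma}

\begin{proof}
  Set $d_l=\dim\cP_l$, $\xi_0=0$, and $\xi_l=(Z+b_l)^{-1}$ for
  $l\ge1$. For $l\ge1$ and $P\in\cP_l$, the $j$th derivative of
  $(Z+b_l)^kP$ is $(Z+b_l)^k$ times
  \[
    \sum_m\binom jm k(k-1)\cdots(k-j+m+1)\,\xi_l^{j-m}P^{(m)}.
  \]
  For $l=0$, this sum is just $P^{(j)}$. A basis of $\cP_l$ has
  nonzero Wronskian. Hence each $P^{(m)}$ is a combination of
  $P,\dots,P^{(d_l-1)}$ with coefficients in $\Fp(Z)$ that are
  independent of $P$.

  The Wronskian of the union of bases of the summands is thus a
  nonzero factor times a determinant with rows indexed by $j$ and
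  columns by the pairs $(l,m)$ with $m<d_l$. Each entry is a
  polynomial in $k$ of degree at most $j-m$, in which $k^{j-m}$ has
  coefficient $\binom jm\xi_l^{j-m}$. The determinant has degree at
  most $D^2$ in $k$. Its top coefficient is the confluent Vandermonde
  determinant $\prod_{l<l'}(\xi_{l'}-\xi_l)^{d_ld_{l'}}$, which is
  nonzero.
\end{proof}

\begin{theorem}\label{thmhigher}
  There is an effective absolute constant $C\ge4$ such that, if
  $i\ge1$ and \eqref{large} holds, there is no solution
  $x\equiv\pm1\pmod p$.
\end{theorem}

\begin{proof}
  Set $N=4i^2$, $D=iN^2$ and $L=D^3+1$. By Proposition~\ref{rank}, we
  may choose $C$ so that $p\ge4N^2$ and $\rho\ge10i^4L+2$ for every
  $r$.

  \emph{Choice of the branch points.} Call a tuple in $\Fp^N$ good if
  its entries $u$ are nonzero and distinct and the operators
  $\sigma_u$ span the algebra $\Fp^i$ of diagonal operators on
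  $\cH=\bigoplus\cH_r$. Any $i$ consecutive powers of a generator of
  $\Delta$ form a basis of this algebra. Hence a random $\sigma_u$
  avoids a given proper subspace with probability at least $1/i$, and
  the expected number of draws needed to span is at most $i^2$. By
  Markov's inequality, $N$ draws fail to span with probability at most
  $1/4$. The proportion of tuples with a zero or a repeated entry is
  at most $N^2/p\le1/4$. So at least half of all tuples are good. By
  averaging over translates, we may fix distinct $b_1,\dots,b_N$ such
  that $(s+b_l)_l$ is good for at least $p/2$ values of $s\in\Fp$.

  For even $k$ with $2\le k\le p-5$, set $c_k=\sum_vv^k[v]\in\cC$ and
  $y_k=[1]'\cup c_k$. Then
  \begin{equation}\label{translate}
    [u]'\cup c_k=u^k\sigma_uy_k,
  \end{equation}
  and the component of $y_k$ in $\cH_r$ is $-g_{w+k}$. Let $Y$ be the
  space spanned by the functions $k\mapsto\epsilon(d\cup c_k)$, where
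  $\epsilon\in\cH^*$ and $d$ is either an element of $\cD_0$ or one of
  the $[b_l-b_m]$. We have $Ni+\dim Y\le D$.

  \emph{Choice of the translation.} Fix $r$. There are at least
  $10i^4L$ indices $k$ for which $y_k$ has nonzero component in
  $\cH_r$. Among them we can find a set $\mathcal K$ of $L$ indices
  that lie in an interval of length $p/(10i^4)$. Let $k_0$ be the
  least of these. Consider the linear system
  \begin{equation}\label{system}
    \alpha_0(k)+\sum_{l=1}^N(Z+b_l)^{k-k_0}\alpha_l(y_k)=0,\qquad
    k\in\mathcal K,
  \end{equation}
  in unknowns $\alpha_0\in Y\otimes\Fp(Z)$ and
  $\alpha_l\in\cH^*\otimes\Fp(Z)$. Only $Ni$ of its columns depend on
  $Z$, so all its minors have degree at most $2p/(5i)$. Let $E_r(Z)$
  be a nonzero minor of maximal size. Cramer's rule gives a basis of
  the solution space whose coordinates are minors, up to sign, or
  zero. It specializes to a basis of the solutions at $Z=s$ whenever
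  $E_r(s)\ne0$.

  For each of the at most $D$ basis vectors, apply
  Lemma~\ref{separate} with $\cP_l$ the span of the coordinates of
  $\alpha_l$. Since $L>D^3$, there is a $k_r\in\mathcal K$ for which
  all the resulting sums are direct. Thus, if $E_r(s)\ne0$, every
  solution of \eqref{system} at $Z=s$ satisfies
  \begin{equation}\label{vanish}
    \alpha_l(y_{k_r})=0,\qquad1\le l\le N.
  \end{equation}
  The $E_r$ have at most $2p/5$ zeros in all. We may therefore fix $s$
  such that $(s+b_l)_l$ is good and no $E_r(s)$ vanishes.

  \emph{Surjectivity.} Take the datum of type (I) with points $s+b_l$
  and exponents
  \[
    a_l=(s+b_l)\prod_{m\ne l}(b_l-b_m)^{-1}.
  \]
  As $N\ge4$, we have $\sum a_l(s+b_l)^n=0$ for $n=-1,0,1$, so the
  datum is admissible. Let $\kappa/\kappa_0$ have class in $\cD_0$,
  and suppose that $\partial$ is not surjective on $\cC\otimes M$.
  Take $\epsilon_1,\dots,\epsilon_N$ as in Lemma~\ref{matrix}, and let
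  $\epsilon$ be a nonzero difference of two of them. Subtracting the
  corresponding expressions \eqref{row}, we see that
  $k\mapsto\epsilon(\kappa_0\cup c_k)$ lies in $Y$. By
  \eqref{translate}, the system \eqref{system} at $Z=s$ then has a
  solution with
  \[
    \alpha_l=a_l(s+b_l)^{k_0}\,\epsilon\circ\sigma_{s+b_l},\qquad
    1\le l\le N.
  \]
  By \eqref{vanish}, $\epsilon(\sigma_{s+b_l}y_{k_r})=0$ for all $l$.
  Since the tuple is good, $\epsilon$ kills the component of $y_{k_r}$
  in $\cH_r$, which is nonzero. This holds for every $r$, so
  $\epsilon=0$, a contradiction. Theorem~\ref{criterion} now applies.
\end{proof}

\section{Relationship with sums of two $p$th powers}\label{sums}

We can now state our main result. Recall that $p\ge11$ satisfies
Vandiver's conjecture.

\begin{theorem}\label{main}
  Suppose that $\lambda_p=i(p)$ and that either $i(p)\le1$ or
  \eqref{large} holds. Then every solution of \eqref{sflt} is trivial.
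\end{theorem}

\begin{proof}
  Either hypothesis gives $(i+1)(i+2)<p-2$. By
  Proposition~\ref{eichler}, a solution $x\in\ZZ_p$ is congruent to
  $0$ or $\pm1$ modulo $p$. The first possibility is excluded by
  Theorem~\ref{second}, and the others by Theorems~\ref{thmone}
  and~\ref{thmhigher}.
\end{proof}

Hart, Harvey and Ong \cite{HHO} showed that every prime $p<2^{31}$
satisfies Vandiver's conjecture, \eqref{lambda}, and $i(p)\le9$.
Exactly $31{,}873{,}681$ of these primes have index one, and the least
prime of index greater than one is $157$. In particular,
Proposition~\ref{eichler} applies throughout this range, and we obtain
the following unconditional statement.

\begin{corollary}
  Let $11\le p<2^{31}$. If \eqref{sflt} has a nontrivial solution,
  then $i(p)\ge2$ and $p^2\mid u^2-v^2$. Thus the second case of the
  conjecture of Gras holds for all these primes, and the whole
  conjecture holds for more than $90$ percent of them, including all
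  those less than $157$.
\end{corollary}

For each remaining prime, the hypothesis of Theorem~\ref{criterion} is
a rank condition on the values of the cup product. We have not carried
out the computation needed to test it.

Finally, we record the analogue of Lebesgue's conjecture for the
exponent $p$.

\begin{corollary}
  Let $p$ be as in Theorem~\ref{main}, and let $d$ be a nonzero
  integer with no prime factor congruent to $1$ modulo $p$. If
  $x^p+y^p=d$ with $x,y\in\QQ$, then $xy(x-y)=0$. In particular, $d$
  is a sum of two rational $p$th powers only if $d$ or $d/2$ is a
  $p$th power.
\end{corollary}

\begin{proof}
  Write $x=tu$ and $y=tv$, with $t\in\QQ^\times$ and $u,v$ coprime
  integers. Then $(u^p+v^p)/(u+v)=p^em$, where $e\in\{0,1\}$ and each
  prime factor of $m$ is congruent to $1$ modulo $p$ and does not
  divide $u+v$. Such a prime does not divide $d$, and
  $u^p+v^p=dt^{-p}$. Hence $m$ is a $p$th power. Theorem~\ref{main}
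  gives $uv(u^2-v^2)=0$, and $u+v\ne0$ since $d\ne0$.
\end{proof}

\begin{thebibliography}{WWE}

\bibitem[BM]{BM} W.~D. Brownawell and D.~W. Masser, \emph{Vanishing
sums in function fields}, Math. Proc. Cambridge Philos. Soc.
\textbf{100} (1986).

\bibitem[DM]{DM} H.~Darmon and L.~Merel, \emph{Winding quotients and
some variants of Fermat's Last Theorem}, J. Reine Angew. Math.
\textbf{490} (1997).

\bibitem[Ei]{Ei} M.~Eichler, \emph{Eine Bemerkung zur Fermatschen
Vermutung}, Acta Arith. \textbf{11} (1965).

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{On conjectures of
Sharifi}, Kyoto J. Math. \textbf{64} (2024).

\bibitem[Gr]{Gr} G.~Gras, \emph{Analysis of the classical cyclotomic
approach to Fermat's last theorem}, Publ. Math. Besan\c con (2010).

\bibitem[GQ]{GQ} G.~Gras and R.~Qu\^eme, \emph{Some works of
Furtw\"angler and Vandiver revisited and Fermat's last theorem},
arXiv:1103.4692.

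\bibitem[HK]{HK} E.~Halberstadt and A.~Kraus, \emph{Une conjecture de
Lebesgue}, J. London Math. Soc. \textbf{69} (2004).

\bibitem[HHO]{HHO} W.~Hart, D.~Harvey and W.~Ong, \emph{Irregular
primes to two billion}, Math. Comp. \textbf{86} (2017).

\bibitem[Li]{Li} B.~Liehl, \emph{On the group $SL_2$ over orders of
arithmetic type}, J. Reine Angew. Math. \textbf{323} (1981).

\bibitem[Ma]{Ma} Yu.~I. Manin, \emph{Parabolic points and zeta
functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{36} (1972).

\bibitem[Mc]{Mc} W.~G. McCallum, \emph{On the method of Coleman and
Chabauty}, Math. Ann. \textbf{299} (1994).

\bibitem[MS]{MS} W.~G. McCallum and R.~T. Sharifi, \emph{A cup product
in the Galois cohomology of number fields}, Duke Math. J.
\textbf{120} (2003).

\bibitem[Mi]{Mi} P.~Mih\u ailescu, \emph{Class number conditions for
the diagonal case of the equation of Nagell and Ljunggren}, in
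Diophantine Approximation, Springer, 2008.

\bibitem[Mil]{Mil} J.~S. Milne, \emph{Arithmetic Duality Theorems},
Academic Press, 1986.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of Number Fields}, Springer, 2000.

\bibitem[Qu]{Qu} R.~Qu\^eme, \emph{On second case of Strong Fermat's
Last Theorem conjecture}, arXiv:1304.6168.

\bibitem[Sc]{Sc} E.~F. Schaefer, \emph{Computing a Selmer group of a
Jacobian using functions on the curve}, Math. Ann. \textbf{310}
(1998).

\bibitem[Sh]{Sh} R.~T. Sharifi, \emph{A reciprocity map and the
two-variable $p$-adic $L$-function}, Ann. of Math. \textbf{173}
(2011).

\bibitem[Si]{Si} S.~Siksek, \emph{Explicit Chabauty over number
fields}, Algebra Number Theory \textbf{7} (2013).

\bibitem[St]{St} M.~Stoll, \emph{Chabauty without the Mordell--Weil
group}, arXiv:1506.04286.

\bibitem[Va]{Va} L.~N. Vaserstein, \emph{On the group $SL_2$ over
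Dedekind rings of arithmetic type}, Mat. Sb. \textbf{89} (1972).

\bibitem[WWE]{WWE} P.~Wake and C.~Wang-Erickson, \emph{Ordinary
pseudorepresentations and modular forms}, Proc. Amer. Math. Soc.
Ser.~B \textbf{4} (2017), 53--71.

\bibitem[Wa]{Wa} L.~C. Washington, \emph{Introduction to Cyclotomic
Fields}, second edition, Springer, 1997.

\bibitem[Wi]{Wi} A.~Wiles, \emph{Modular elliptic curves and Fermat's
Last Theorem}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
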